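\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\aver}[1]{\langle {#1} \rangle}
\newcommand{\wt}{\widetilde}

\title{A short proof of uniform stability for an inverse problem of a semilinear transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
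\maketitle

\begin{abstract}
Ren and Zhong proved that the nonlinear absorption of a radiative transport model depends on internal data in a Lipschitz way, uniformly in the Knudsen number $\eps$, in an $L^1$ norm weighted by the principal eigenfunction $\Psi_\eps$ of the Peierls operator. We give an elementary proof that uses no diffusion approximation, elliptic theory or eigenvalue expansion. It rests on one explicit subsolution and on Young's inequality applied to $\Psi_\eps^{1-\eps}$. The proof allows rough absorption coefficients and rough, anisotropic illuminations. We also show that the estimate holds without the weight, which answers a question of Ren and Zhong, and we give a direct proof of their uniqueness theorem for the forward problem.
\end{abstract}

\noindent{\bf Key words.} {\small semilinear radiative transport, inverse problems, uniform stability, diffusive scaling, Peierls operator, photoacoustic imaging}

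\section{Introduction}

The purpose of this note is to simplify the proof of the main estimate of Ren and Zhong~\cite[Theorem 4.10]{RZ25}, a stability bound for an inverse transport problem that stays valid in the diffusion limit.

Let $\Omega\subset\bbR^d$, $d\ge2$, be a smooth bounded convex domain of diameter $D$ with outer normal $n$. Write $X=\Omega\times\bbS^{d-1}$ and $\Gamma_\pm=\{(x,v)\in\partial\Omega\times\bbS^{d-1}:\pm n(x)\cdot v>0\}$. The measure $dv$ on the sphere has total mass one, and $\aver{u}=\int u\,dv$. The model is
\begin{equation}\label{eq:rte}
\begin{aligned}
v\cdot\nabla u+\eps\Sigma_a(|\aver u|)\,u+\eps^{-1}\Sigma_s(x)(u-\cK u)&=0&&\text{in }X,\\
u&=f_-&&\text{on }\Gamma_-.
\end{aligned}
\end{equation}
Here $\Sigma_a$ maps $L^\infty_+(\Omega)$ into itself, and $\cK u=\int p(x,v,v')u(x,v')\,dv'$, where $p\ge0$ has integral one in each of $v$ and $v'$. We take the Knudsen number $\eps$ in $(0,1]$. Any other bounded range reduces to this one by rescaling $\Sigma_a$ and $\Sigma_s$. With $\Sigma_{a,\eps}=\eps\Sigma_a$, the measured quantity is the absorbed energy
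\[
H_\eps=\Sigma_{a,\eps}(\aver u)\aver u .
\]

Data of this type arise in photoacoustic imaging~\cite{BJJ10}, and density-dependent coefficients describe multi-photon absorption~\cite{RZ21,SZ22}. For boundary measurements, stability is known to degrade as $\eps\to0$~\cite{DFRV26,LLU19,ZZ19}. The theorem of~\cite{RZ25} says that this does not happen for $H_\eps$, in an $L^1$ norm weighted by the leading eigenfunction $\Psi_\eps$ of the Peierls operator. The proof there, the only one we know of, has two substantial parts. One shows that the leading eigenvalue is $1-\Theta(\eps^2)$, by expanding the operator on Dirichlet eigenfunctions of an elliptic operator and estimating the boundary layer. The other shows that solutions are isotropic up to $O(\eps)$, by a uniform diffusion approximation and $C^4$ regularity for the limiting semilinear equation.

Our first goal is to dispense with both parts. An explicit subsolution bounds $u$ from below, and this bound gives in a few lines the only eigenvalue inequality that is needed. We do not prove that solutions are nearly isotropic. Instead we test with $\Psi_\eps^{1-\eps}$, which is comparable to $\Psi_\eps$ and whose slight concavity absorbs any bounded anisotropy. The result is Theorem~\ref{thm:main}. Our second goal is to settle the question, raised in~\cite[Section 5]{RZ25}, of whether the weight is necessary. Theorem~\ref{thm:unweighted} shows that it is not.

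Several ingredients are borrowed. The duality computation in Section~\ref{sec:inverse} is that of~\cite{RZ25}, carried out for a general weight; it is a form of Schur's test. The subsolution is modeled on the classical exponential modes of a homogeneous medium~\cite{CZ67}, and other barriers have been used for $\eps$-uniform transport estimates in~\cite{DFRV26,DV23,OW26}. Fractional powers of positive solutions are a familiar source of strict supersolutions in the theory of Hardy inequalities~\cite{DFP14}.

Section~\ref{sec:forward} treats the forward problem, and Section~\ref{sec:inverse} reduces stability to finding a suitable weight. The weights are constructed in Section~\ref{sec:uniform}. The proof of the main theorem uses only Lemmas~\ref{lem:linear}, \ref{lem:weight}, \ref{lem:lower} and~\ref{lem:eigen}.

\section{The forward model}\label{sec:forward}

Solutions are taken in $\cH^\infty(X)=\{u\in L^\infty(X):v\cdot\nabla u\in L^\infty(X)\}$. Condition $(\cA)$ below is assumed throughout. The other two are used only in Theorems~\ref{thm:exist} and~\ref{thm:unique}.
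\begin{enumerate}
\item[$(\cA)$.] We have $0<\underline f\le f_-\le\overline f$ and $0\le\Sigma_s\le\overline\Sigma_s$. For some non-decreasing $g:\bbR_+\to\bbR_+$ and all $m\in L^\infty_+(\Omega)$, we have $0<\underline\Sigma_a\le\Sigma_a(m)\le g(\|m\|_\infty)$.
\item[$(\cB)$.] The map $\Sigma_a$ is continuous for the $L^2(\Omega)$ metric.
\item[$(\cC)$.] $\int_\Omega(\Sigma_a(m)-\Sigma_a(\wt m))(m-\wt m)\,dx\ge0$ for all $m,\wt m\in L^\infty_+(\Omega)$.
\end{enumerate}
In~\cite{RZ25} the third condition is positivity of the Fr\'echet derivative of $\Sigma_a$. That implies $(\cC)$ by integration along the segment from $\wt m$ to $m$.

Given a bounded function $a\ge0$ on $\Omega$, put
\[
\sigma_s=\eps^{-1}\Sigma_s,\qquad \sigma=\sigma_s+\eps a,\qquad
E(x,y)=\exp\Big(-\int_{[x,y]}\sigma\,d\ell\Big).
\]
Let $\tau_\pm(x,v)$ be the distance from $x$ to $\partial\Omega$ in the direction $\pm v$. For bounded functions $F$ on $X$ and $W$ on $\Omega$, define
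\begin{align*}
\cT F(x,v)&=\int_0^{\tau_-}E(x,x-sv)\,F(x-sv,v)\,ds,\\
\cR W(x,v)&=\int_0^{\tau_+}E(x,x+sv)\,(\sigma W)(x+sv)\,ds .
\end{align*}
Thus $\cT$ inverts $v\cdot\nabla+\sigma$ with zero incoming data. Direct integration and the substitution $y=x-sv$ give, respectively,
\begin{gather}
\cT\sigma\le1-e^{-D\|\sigma\|_\infty},\qquad \cR1\le 1-e^{-D\|\sigma\|_\infty},\label{eq:mass}\\
\int_\Omega\sigma W\aver{\cT F}\,dx=\int_XF\,\cR W\,dx\,dv.\label{eq:dual}
\end{gather}
We recall the standard comparison principle (see, for instance,~\cite{ES14}).

\begin{lemma}\label{lem:linear}
For bounded $F$ and $f$, the problem
\[
v\cdot\nabla\phi+\sigma\phi-\sigma_s\cK\phi=F\quad\text{in }X,\qquad \phi=f\quad\text{on }\Gamma_-,
\]
has exactly one solution in $\cH^\infty(X)$, and $\phi\ge0$ if $F,f\ge0$. If $F=0$ and $f=f_-$, then $\underline f\,e^{-D\|\sigma\|_\infty}\le\phi\le\overline f$.
\end{lemma}
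\begin{proof}
The problem is equivalent to
\[
\phi=E(x,x-\tau_-v)f(x-\tau_-v,v)+\cT F+\cT(\sigma_s\cK\phi).
\]
By~\eqref{eq:mass}, the map $\phi\mapsto\cT(\sigma_s\cK\phi)$ is a strict contraction of $L^\infty(X)$, and it preserves positivity. Its Neumann series gives the first two claims and the lower bound. For the upper bound, apply positivity to $\overline f-\phi$.
\end{proof}

A solution $u$ of~\eqref{eq:rte} solves this linear problem with $a=\Sigma_a(|\aver u|)$. It is therefore bounded away from zero, and $\underline\Sigma_a\le a\le\overline a:=g(\overline f)$.

\subsection{Existence}

For completeness we recall the fixed-point argument of~\cite{RZ21,RZ25}.

\begin{theorem}\label{thm:exist}
Under $(\cA)$ and $(\cB)$, problem~\eqref{eq:rte} has a solution.
\end{theorem}
\begin{proof}
For $m$ in the closed convex set $\cM=\{0\le m\le\overline f\}\subset L^2(\Omega)$, let $u_m$ solve the linear problem with $a=\Sigma_a(m)$, $F=0$ and $f=f_-$. Then $\aver{u_m}\in\cM$. Test the equation for $u_m-u_{m'}$ with $u_m-u_{m'}$. Since $\cK$ has norm at most one on $L^2$, we get
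\[
\underline\Sigma_a\|u_m-u_{m'}\|_{L^2(X)}\le\overline f\,\|\Sigma_a(m)-\Sigma_a(m')\|_{L^2(\Omega)}.
\]
Hence $m\mapsto\aver{u_m}$ is continuous. The averaging lemma~\cite{GLPS88} states that if $\phi$ and $v\cdot\nabla\phi$ are bounded in $L^2(X)$, then $\aver\phi$ is bounded in $H^{1/2}_{\rm loc}(\Omega)$. Together with $0\le u_m\le\overline f$, it shows that the range of the map is relatively compact in $L^2(\Omega)$. Schauder's theorem gives a fixed point.
\end{proof}

\subsection{Uniqueness}

Uniqueness is obtained in~\cite{RZ25} from Kellogg's theorem and an analysis of the linearized equation. One can instead compare two solutions in the Hellinger distance. This is a relative entropy computation in the spirit of~\cite{MMP05}, with monotonicity used as in~\cite{LL07}.

\begin{theorem}\label{thm:unique}
Under $(\cA)$ and $(\cC)$, problem~\eqref{eq:rte} has at most one solution.
\end{theorem}
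\begin{proof}
Let $u,\wt u$ be solutions, and set $a=\Sigma_a(\aver u)$, $\wt a=\Sigma_a(\aver{\wt u})$ and $G=\sqrt{u\wt u}$. By the AM--GM and Cauchy--Schwarz inequalities,
\[
v\cdot\nabla G+\Big(\sigma_s+\eps\frac{a+\wt a}2\Big)G
=\frac{\sigma_sG}2\Big(\frac{\cK u}u+\frac{\cK\wt u}{\wt u}\Big)
\ge\sigma_s\sqrt{\cK u\,\cK\wt u}\ge\sigma_s\cK G .
\]
So $Z=u+\wt u-2G=(\sqrt u-\sqrt{\wt u})^2$ satisfies
\[
v\cdot\nabla Z+\sigma_s(Z-\cK Z)+\frac\eps2(a-\wt a)(u-\wt u)+\frac\eps2(a+\wt a)Z\le0 .
\]
Integrate over $X$. The first term has a non-negative integral because $Z\ge0$ vanishes on $\Gamma_-$. The second integrates to zero, and the third has a non-negative integral by $(\cC)$. Hence $Z=0$.
\end{proof}

\section{Reconstruction from internal data}\label{sec:inverse}

We now turn to the inverse problem, under two more conditions.
\begin{enumerate}
\item[$(\cD)$.] $\cK u=\aver u$.
\item[$(\cE')$.] $\Sigma_s$ is Lipschitz and $\Sigma_s\ge\underline\Sigma_s>0$.
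\end{enumerate}
Condition $(\cD)$ is the same as in~\cite{RZ25}. Condition $(\cE')$ is implied by condition $(\cE)$ of that paper, which asks for a polynomial $\Sigma_a$, positive coefficients of class $C^{k,1}$ with $k>d/2+2$, and a smooth isotropic $f_-$. From now on $c$ and $C$ denote positive constants that depend only on $\Omega$ and the bounds in $(\cA)$ and $(\cE')$, and never on $\eps$.

Let $u$ and $\wt u$ solve~\eqref{eq:rte} with the same $\Sigma_s$ and $f_-$, and with absorption laws $\Sigma_a$ and $\wt\Sigma_a$ that both satisfy $(\cA)$. Let $H_\eps$ and $\wt H_\eps$ be their data, and put $a=\Sigma_a(\aver u)$ and $\wt a=\wt\Sigma_a(\aver{\wt u})$. We form $\sigma$, $\cT$ and $\cR$ with this $a$, so that $c/\eps\le\sigma_s\le\sigma\le C/\eps$. Set
\[
q=\frac{a-\wt a}{a}\aver{\wt u},\qquad h=\frac{H_\eps-\wt H_\eps}{\eps a},\qquad \rho=\aver{u-\wt u}.
\]
Then $h=q+\rho$, and our task is to bound $q$ by $h$. We also introduce two positive functions on $X$, each with angular mean one:
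\[
\theta=\frac{\wt u}{\aver{\wt u}},\qquad \omega=\frac{\sigma_s+\eps a\theta}{\sigma}.
\]

\begin{lemma}\label{lem:weight}
Let $W\ge0$ be a bounded function on $\Omega$ such that, for some $\delta>0$,
\begin{equation}\label{eq:schur}
\aver{\omega\,\cR W}\le(1-\delta)W\quad\text{in }\Omega.
\end{equation}
Then $\|Wq\|_{L^1(\Omega)}\le\big(1+C\|\theta\|_\infty\,\eps^2/\delta\big)\|Wh\|_{L^1(\Omega)}$.
\end{lemma}
\begin{proof}
The difference $w=u-\wt u$ vanishes on $\Gamma_-$. Since $q=h-\rho$, it satisfies
\[
v\cdot\nabla w+\sigma w=\sigma_s\rho-\eps a\theta q=\sigma\omega\rho-\eps a\theta h .
\]
Therefore $|\rho|\le\aver{\cT(\sigma\omega|\rho|+\eps a\theta|h|)}$. Multiply by $\sigma W$ and use~\eqref{eq:dual} and~\eqref{eq:schur}:
\[
\int_\Omega\sigma W|\rho|\,dx\le(1-\delta)\int_\Omega\sigma W|\rho|\,dx+\eps\int_\Omega a|h|\aver{\theta\,\cR W}\,dx .
\]
As $\omega\ge\sigma_s/\sigma\ge c$, we have $\aver{\theta\,\cR W}\le C\|\theta\|_\infty\aver{\omega\,\cR W}\le C\|\theta\|_\infty W$. With $\sigma\ge c/\eps$ this gives $\delta\|W\rho\|_{L^1}\le C\eps^2\|\theta\|_\infty\|Wh\|_{L^1}$. Finally, $|q|\le|h|+|\rho|$.
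\end{proof}

By~\eqref{eq:mass}, the weight $W=1$ always satisfies~\eqref{eq:schur} with $\delta=e^{-C/\eps}$. This suffices when $\eps$ stays away from zero. For small $\eps$ we need a uniform bound on $\theta$ and a weight with $\delta\ge c\eps^2$.

\section{Stability across the regimes}\label{sec:uniform}

The Peierls operator is $\cP_\eps W=\aver{\cT(\sigma W)}=\aver{\cR W}$. In polar coordinates, with $\nu_d$ the area of $\bbS^{d-1}$,
\begin{equation}\label{eq:kernel}
\cP_\eps W(x)=\int_\Omega k(x,y)W(y)\,dy,\qquad k(x,y)=\frac{E(x,y)\,\sigma(y)}{\nu_d\,|x-y|^{d-1}} .
\end{equation}
The kernel is positive and weakly singular, so $\cP_\eps$ is compact on $L^2(\Omega)$. By the Krein--Rutman theorem its spectral radius $\mu_\eps>0$ is a simple eigenvalue with a positive eigenfunction $\Psi_\eps$. This function is bounded, because some iterate of $k$ is bounded. We normalize it by $\int_\Omega\Psi_\eps\,dx=1$; the main estimate does not depend on the normalization.

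\subsection{Preliminaries}

\begin{lemma}\label{lem:lower}
We have $u\ge c$ and $\wt u\ge c$ in $X$. In particular, $\theta\le C$.
\end{lemma}
\begin{proof}
Translate $\Omega$ so that $-D\le x_1\le0$ on it. Let $b=1/\Sigma_s$, with Lipschitz constant $L$, and fix $\lambda>0$ such that $\lambda^2\inf b/d\ge4\lambda L+2\overline a$. For $\eps>\eps_0:=\underline\Sigma_s/(2\lambda)$ the claim follows from Lemma~\ref{lem:linear}. For $\eps\le\eps_0$ define
\[
\chi(x,v)=\frac{e^{\lambda x_1}}{1+z},\qquad z=\eps\lambda\,b(x)\,v_1 .
\]
Then $|z|\le1/2$ and $c\le\chi\le2e^{\lambda x_1}\le2$. Since $\lambda v_1=\sigma_sz$,
\[
v\cdot\nabla\chi+\sigma_s\chi=e^{\lambda x_1}\Big(\sigma_s-\frac{v\cdot\nabla z}{(1+z)^2}\Big)\le e^{\lambda x_1}(\sigma_s+4\eps\lambda L).
\]
Since $z$ is odd in $v$ and $\aver{v_1^2}=1/d$,
\[
\sigma_s\aver\chi=\sigma_se^{\lambda x_1}\Big\langle\frac1{1-z^2}\Big\rangle\ge e^{\lambda x_1}\Big(\sigma_s+\frac{\eps\lambda^2b}d\Big).
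\]
Subtracting, we obtain
\begin{equation}\label{eq:barrier}
v\cdot\nabla\chi+\sigma_s(\chi-\aver\chi)\le-\eps\,\overline a\,\chi .
\end{equation}
Because $a\le\overline a$ and $\underline f\chi/2\le f_-$ on $\Gamma_-$, Lemma~\ref{lem:linear} gives $u\ge\underline f\chi/2\ge c$. The same argument applies to $\wt u$.
\end{proof}

We need only the following crude information about the eigenpair.

\begin{lemma}\label{lem:eigen}
We have $1-\mu_\eps\ge c\eps^2$ and $e^{-C/\eps}\le\Psi_\eps\le e^{C/\eps}$.
\end{lemma}
\begin{proof}
The function $\phi=\overline f-u\ge0$ solves $v\cdot\nabla\phi+\sigma\phi=\sigma\aver\phi+\eps a\aver u$ and has non-negative incoming data. So $\phi\ge\cT(\sigma\aver\phi+\eps a\aver u)$. Multiply by $\sigma\Psi_\eps$ and integrate. By~\eqref{eq:dual} and Lemma~\ref{lem:lower},
\[
(1-\mu_\eps)\int_\Omega\sigma\aver\phi\Psi_\eps\,dx\ge\mu_\eps\,\eps\int_\Omega a\aver u\Psi_\eps\,dx\ge c\,\mu_\eps\,\eps .
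\]
The integral on the left lies in $[0,C/\eps]$. Hence $1-\mu_\eps\ge c\eps^2\mu_\eps$, which implies the first claim with a smaller $c$.

Next, \eqref{eq:kernel} shows that $k\ge e^{-C/\eps}$, so $\mu_\eps\Psi_\eps\ge e^{-C/\eps}$. This gives the lower bound on $\Psi_\eps$ and, after integration, $\mu_\eps\ge|\Omega|e^{-C/\eps}$. Splitting the integral in~\eqref{eq:kernel} at $|x-y|=r$, we find
\[
\mu_\eps\|\Psi_\eps\|_\infty\le\|\sigma\|_\infty\big(r\|\Psi_\eps\|_\infty+r^{1-d}/\nu_d\big).
\]
The choice $r=\mu_\eps/(2\|\sigma\|_\infty)$ yields $\|\Psi_\eps\|_\infty\le r^{-d}/\nu_d\le e^{C/\eps}$.
\end{proof}

\subsection{Main estimate}

If $\omega$ were equal to $1$, then $W=\Psi_\eps$ would satisfy~\eqref{eq:schur} with $\delta=1-\mu_\eps$. We only know that $\omega-1=O(\eps^2)$, which is as large as the gap we have proved. However, $\omega-1$ has mean zero. Lowering the exponent of $\Psi_\eps$ from $1$ to $1-\eps$ lets us use this cancellation and reduces the error to $O(\eps^3)$.

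\begin{theorem}\label{thm:main}
Assume $(\cA)$, $(\cD)$ and $(\cE')$. There is a constant $C$ such that, for all $0<\eps\le1$,
\begin{equation}\label{eq:main}
\left\|\Psi_\eps\frac{\Sigma_{a,\eps}(\aver u)-\wt\Sigma_{a,\eps}(\aver{\wt u})}{\Sigma_{a,\eps}(\aver u)}\aver{\wt u}\right\|_{L^1(\Omega)}
\le C\left\|\Psi_\eps\frac{H_\eps-\wt H_\eps}{\Sigma_{a,\eps}(\aver u)}\right\|_{L^1(\Omega)}.
\end{equation}
In particular, $H_\eps=\wt H_\eps$ implies $\Sigma_{a,\eps}(\aver u)=\wt\Sigma_{a,\eps}(\aver{\wt u})$.
\end{theorem}

This contains~\cite[Theorem 4.10]{RZ25}. (The statement printed there omits the subscript $\eps$ on $\wt\Sigma_a$; its proof ends with~\eqref{eq:main}.)

\begin{proof}
Inequality~\eqref{eq:main} reads $\|\Psi_\eps q\|_{L^1}\le C\|\Psi_\eps h\|_{L^1}$. By Lemmas~\ref{lem:weight} and~\ref{lem:lower}, it suffices to find $W$ with $c\Psi_\eps\le W\le C\Psi_\eps$ that satisfies~\eqref{eq:schur} with $\delta\ge c\eps^2$.

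First let $\eps$ be small, and take
\[
W=\Psi_\eps^{1-\eps}.
\]
By Lemma~\ref{lem:eigen}, $e^{-C}\le W/\Psi_\eps\le e^C$. The function $\eta=\omega-1=\eps a(\theta-1)/\sigma$ satisfies $\aver\eta=0$, and $|\eta|\le C\eps^2$ by Lemma~\ref{lem:lower}. For small $\eps$ we thus have $|\eta/\eps|\le1$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
\[
\aver{\omega^{1/\eps}}\le\aver{e^{\eta/\eps}}\le1+C\eps^2 .
\]
Young's inequality with exponents $1/(1-\eps)$ and $1/\eps$ gives
\[
\omega(x,v)\,\frac{W(y)}{W(x)}\le(1-\eps)\frac{\Psi_\eps(y)}{\Psi_\eps(x)}+\eps\,\omega(x,v)^{1/\eps}.
\]
Put $y=x+sv$, multiply by $E(x,y)\sigma(y)$, and integrate over $0<s<\tau_+$ and $v\in\bbS^{d-1}$. Using $\aver{\cR\Psi_\eps}=\mu_\eps\Psi_\eps$ and $\cR1\le1$, we get
\[
\frac{\aver{\omega\,\cR W}}{W}\le(1-\eps)\mu_\eps+\eps(1+C\eps^2)=1-(1-\eps)(1-\mu_\eps)+C\eps^3 .
\]
By Lemma~\ref{lem:eigen}, the right-hand side is at most $1-c\eps^2$ for all $\eps$ below a fixed $\eps_1>0$.

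For $\eps_1\le\eps\le1$, take $W=1$. It satisfies~\eqref{eq:schur} with $\delta=e^{-C/\eps_1}$, and it is comparable to $\Psi_\eps$ by Lemma~\ref{lem:eigen}. This proves~\eqref{eq:main}. The last assertion follows because $\Psi_\eps$ and $\aver{\wt u}$ are positive.
\end{proof}

The subsolution $\chi$ supplies a second weight, which is comparable to $1$.

\begin{theorem}\label{thm:unweighted}
Under the same assumptions, \eqref{eq:main} also holds with $\Psi_\eps$ replaced by $1$.
\end{theorem}
\begin{proof}
As before, only small $\eps$ needs an argument. Let $B(x,v)=3-\chi(x,-v)$ and $W=\aver{\omega B}$. Both take values in $[1,3]$. The oscillation of $B$ in $v$ is at most $C\eps$, so $|B-\aver{\theta B}|\le C\eps$. By~\eqref{eq:barrier} evaluated at $(x,-v)$,
\begin{align*}
-v\cdot\nabla B+\sigma(B-W)&=-v\cdot\nabla B+\sigma_s(B-\aver B)+\eps a(B-\aver{\theta B})\\
&\ge c\eps-C\eps^2 .
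\end{align*}
Since $\sigma W\le C/\eps$, it follows that $-v\cdot\nabla B+\sigma B\ge(1+c\eps^2)\sigma W$ for small $\eps$. Integrating along the ray $x+sv$ and using $B\ge0$ on $\Gamma_+$, we obtain $B\ge(1+c\eps^2)\cR W$. Multiplying by $\omega$ and averaging gives $W\ge(1+c\eps^2)\aver{\omega\,\cR W}$. Lemmas~\ref{lem:weight} and~\ref{lem:lower} finish the proof.
\end{proof}

\section{Concluding remarks}

The uniform estimate of~\cite{RZ25} holds both with and without its weight, and it needs no description of the solution in the diffusion limit. The absorption enters only through its upper and lower bounds. The illumination may be anisotropic, in which case a boundary layer of order one is generally present. We have not reproved the bound $1-\mu_\eps\le C\eps^2$ of~\cite[Theorem 4.7]{RZ25}, since the stability estimate does not require it.

Regularity of $\Sigma_s$ is used only to construct $\chi$. We do not know whether the two estimates remain true when $\Sigma_s$ is merely bounded above and below.

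\end{document}
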